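\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Divergence and Convergence of Funk's Series\\ for Zoll Metrics on the Two-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1913, Funk associated with every odd function on the two-sphere a formal power series of metrics all of whose geodesics are closed, and left its convergence open. The series is unique once its higher coefficients are required to be even. We prove that this series diverges for every odd polynomial of degree at least three, and for almost every odd function. On the other hand, we show that for every analytic odd function one can add odd terms to the higher coefficients so as to obtain a convergent series. For polynomials, we determine the sharp bound on the degrees of these terms. An appendix contains a result on invariant curves of injective holomorphic maps in two variables, on which the divergence proofs rest.
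\end{abstract}

\section{Introduction}

A classical problem in Riemannian geometry is to describe the \emph{Zoll metrics} on the two-sphere, whose geodesics all close up after the same length. Besides the round metric $g_0$ of the unit sphere $S^2\subset\R^3$, the first smooth examples were the spheres of revolution found by Zoll~\cite{Zol}. Looking for examples without symmetry, Funk~\cite{Fun} considered conformal deformations of $g_0$ given by a power series in a parameter. He found that the first coefficient must be an odd function on $S^2$, and that for any such function the higher coefficients can be determined recursively by inverting the transform which now bears his name. He did not decide whether the resulting series converges.

The existence problem was later solved by other means. Guillemin~\cite{Gui} used the Nash--Moser theorem to show that every smooth odd function is tangent to a smooth path of Zoll metrics, and LeBrun and Mason~\cite{LM} described the Zoll metrics near $g_0$ by means of holomorphic disks. See also~\cite[Chapter~4]{Bes}. Both approaches bypass Funk's series and, to the best of our knowledge, the question of its convergence has remained open. The purpose of this paper is to answer it.

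We fix a real analytic germ $N$ with $N(0)=N'(0)=1$, which we call the \emph{gauge}, and consider formal metrics
\begin{equation}\label{e:ansatz}
g_t=N(u)^2g_0,\qquad u=\sum_{j\ge1}t^ju_j,\qquad u_j\in C^\infty(S^2).
\end{equation}
The standard gauge is $N(u)=e^u$. The gauges $1+u$, $(1-u)^{-1}$, and $\sqrt{1+2u}$ correspond to expanding the line element, the Hamiltonian, and the metric tensor. We say that $u$ is a \emph{Zoll series} if the geodesics of $g_t$ are closed and of length $2\pi$ to all orders in $t$. The precise definition is given in Section~\ref{s:series}.

The odd parts of the coefficients of a Zoll series can be prescribed freely, and they determine the even parts. In particular, for every smooth odd function $\varphi$ there is a unique Zoll series with $u_1=\varphi$ and $u_j$ even for every $j\geq2$. We call it the \emph{Funk series} of $\varphi$. We say that a series $u$ \emph{converges} if $\|u_j\|_\infty\le C^j$ for some $C$ and all $j$, and that it \emph{diverges} otherwise.

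Denote by $\PP_m$ the space of restrictions to $S^2$ of polynomials of degree at most $m$. By a polynomial of degree $m$ on $S^2$ we mean an element of $\PP_m\setminus\PP_{m-1}$. Our first result shows that Funk's method fails to converge on the simplest data.

\begin{maintheorem}\label{thmA}
Let the gauge be $e^u$, $1+u$, or $(1-u)^{-1}$, and let $\varphi$ be an odd polynomial of degree $d\ge3$ on $S^2$. Then the Funk series of $\varphi$ diverges. More generally, so does every Zoll series such that $u_1=\varphi$ and the odd part of $u_j$ belongs to $\PP_{jd-1}$ for every $j\ge2$.
\end{maintheorem}

No symmetry or genericity is assumed here. For $t\neq0$, these series do not converge even in the sense of distributions (see Remark~\ref{r:distr}). Linear functions are tangent to the trivial deformations given by M\"obius transformations, and they have to be excluded: in the gauge $(1-u)^{-1}$, the Funk series of the height function $x$ is $tx+1-\sqrt{1+t^2}$.

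The Funk series depends on the gauge, so one might hope to restore convergence by a better choice of $N$. This is not possible.

\begin{maintheorem}\label{thmB}
In every gauge, the Funk series of the analytic odd function
\[
\varphi_*:=\frac1{x-2}+\frac1{x+2}
\]
diverges, where $x\colon S^2\to[-1,1]$ is the height function.
\end{maintheorem}

An argument in the spirit of Ilyashenko~\cite{Ily} and P\'erez-Marco~\cite{PM} then shows that divergence is typical.

\begin{maincorollary}\label{corC}
In every gauge and for every smooth odd function $\psi$, the Funk series of $\psi+s\varphi_*$ diverges for almost every $s\in\R$. The functions whose Funk series converges form a meagre subset of the space of smooth odd functions.
\end{maincorollary}

We now turn to the positive side of the question. The next result shows that the divergence is caused by the normalization of the odd parts, and can be removed by choosing them differently.

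\begin{maintheorem}\label{thmD}
In every gauge and for every real analytic odd function $\varphi$, there exists a convergent Zoll series $u$ with $u_1=\varphi$. For some $r>0$, its sum is real analytic on $(-r,r)\times S^2$, and $N(u)^2g_0$ is a Zoll metric for every $t\in(-r,r)$. If $\varphi\in\PP_d$, then $u_j\in\PP_{jd}$ for every $j$.
\end{maintheorem}

This is the analytic counterpart of Guillemin's theorem. Its first part could probably also be extracted from the twistor construction of~\cite{LM}, but we give a direct proof by majorants. Its last assertion shows that the bound $jd-1$ in Theorem~\ref{thmA} cannot be replaced by $jd$.

We do not know whether the Funk series diverges for \emph{every} odd function which is not linear, nor whether Theorem~\ref{thmA} holds in all gauges (see Remark~\ref{r:gauge}).

\medskip\noindent
\textbf{Proof ideas and organization of the paper.}
In Section~\ref{s:series}, we define Zoll series and recall Funk's recursion. In Section~\ref{s:revolution}, we write the Zoll metrics of revolution in conformal form. They are obtained from the round metric by rearranging the radius of the parallels, seen as a function of the Mercator coordinate.

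In Section~\ref{s:top}, we use the rotational invariance of the recursion to show that the top degree part of $u_j$ is a universal multiple of $\varphi^j$. The universal constants can therefore be read off from spheres of revolution. Their generating function is constrained by two involutions: one exchanges parallels of equal radius and expresses the Zoll condition, while the other is the antipodal map and expresses Funk's normalization. If the generating function converged, its graph would be an invariant curve for the composition of these involutions, containing a parabolic fixed point with $d$ repelling petals. In Appendix~\ref{s:app}, we show that an injective holomorphic map defined outside a hypersurface of $\C^2$ has no such curve. Theorem~\ref{thmA} follows in Section~\ref{s:proofA}. In Section~\ref{s:proofB}, we argue similarly with the leading polar parts at $x=\pm2$, and prove Theorem~\ref{thmB} and Corollary~\ref{corC}.

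Theorem~\ref{thmD} is proven in Section~\ref{s:convergent}. There, the Hamiltonian and one of its first integrals evolve together by a first order system. No integral transform has to be inverted along the way, and the Cauchy--Kovalevskaya theorem provides a majorant.

\section{Zoll series}\label{s:series}

Let $\FF$ be the space of smooth real functions on $T^*S^2\setminus0$ which are positively homogeneous of degree one. It is closed under the Poisson bracket, whose sign we fix by requiring $\{F,G\}$ to be the derivative of $G$ along the Hamiltonian flow of $F$. We denote by $H_0\in\FF$ the norm induced by $g_0$, by $\phi^s$ its $2\pi$-periodic Hamiltonian flow, and we set $X:=\{H_0,\cdot\}$. Functions of the form $fH_0$, with $f$ a function on $S^2$, are called \emph{basic}. The geodesic flow of a metric $b^2g_0$ is the flow of the basic function $H_0/b$.

We reserve the words even and odd for the behavior of functions on $S^2$ under the antipodal map. An element $F$ of $\FF$ is called \emph{symmetric} or \emph{antisymmetric} if $F(-\xi)=F(\xi)$ or $F(-\xi)=-F(\xi)$ for every covector $\xi$. Since $\xi\mapsto-\xi$ reverses the symplectic form, taking the bracket with an antisymmetric function preserves both of these classes.

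Let $g_t$ be a smooth path of Zoll metrics with geodesics of length $2\pi$, and let $H$ be the corresponding $t$-dependent Hamiltonian. By the first variation formula, $\partial_tH$ has zero mean on each orbit of $H$. Therefore, there is a smooth path $G$ in $\FF$ such that
\begin{equation}\label{e:zoll}
\partial_tH=\{H,G\},
\end{equation}
see formula~\eqref{e:primitive} below. Conversely, assume that~\eqref{e:zoll} holds for smooth paths with $H|_{t=0}=H_0$. Then the Hamiltonian isotopy generated by $G$, which is complete by homogeneity, pulls $H$ back to $H_0$. Hence all the orbits of $H$ have minimal period $2\pi$.

Accordingly, we say that the formal series $u$ in~\eqref{e:ansatz} is a \emph{Zoll series} if $H:=H_0/N(u)$ satisfies~\eqref{e:zoll} for some $G\in\FF[[t]]$. The Taylor series of a smooth path as above is then a Zoll series.

Recall that the Funk transform maps a function on $S^2$ to its means over great circles. Its kernel consists of the odd functions, and it restricts to an isomorphism of Fr\'echet spaces from the smooth even functions to the smooth functions on the space of unoriented great circles~\cite{Fun,Gui}. The next result is Funk's recursion. We include a proof because we need its algebraic form.

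\begin{Proposition}\label{p:funk}
Let $\varphi_1,\varphi_2,\dots$ be smooth odd functions. There is a unique Zoll series $u$ such that the odd part of $u_j$ is $\varphi_j$ for every $j$. Moreover, $u_j-\varphi_j$ is a finite sum of terms
\[
M(\varphi_{i_1},\dots,\varphi_{i_n}),\qquad n\ge2,\quad i_1+\dots+i_n=j,
\]
where the maps $M\colon C^\infty(S^2)^n\to C^\infty(S^2)$ are continuous, multilinear, $\SO(3)$-equivariant, and depend only on the gauge and on the indices.
\end{Proposition}

\begin{proof}
Write $H=\sum t^jH_j$ and $G=\sum t^jG_j$. For $j\geq1$ we have $H_j=-(u_j+n_j)H_0$, where $n_j$ is a linear combination of products $u_{i_1}\cdots u_{i_n}$ with $n\geq2$ and $i_1+\dots+i_n=j$. Equation~\eqref{e:zoll} reads
\begin{equation}\label{e:recursion}
XG_{j-1}=F_j:=jH_j-\sum_{i=1}^{j-1}\{H_i,G_{j-1-i}\},\qquad j\ge1.
\end{equation}
Assume that $u_1,\dots,u_{j-1}$ and antisymmetric functions $G_0,\dots,G_{j-2}$ have been found. The sum in~\eqref{e:recursion} is symmetric, so its mean over a great circle does not depend on the orientation. Hence there is exactly one choice of the even part of $u_j$ for which $F_j$ has zero mean on every orbit of $\phi^s$. Then
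\begin{equation}\label{e:primitive}
G_{j-1}:=\frac1{2\pi}\int_0^{2\pi}s\,F_j\circ\phi^s\,\dd s
\end{equation}
solves~\eqref{e:recursion}, and the substitution $s\mapsto2\pi-s$ shows that it is antisymmetric. This proves existence. All the operations involved are linear or multilinear, continuous, and equivariant, so the coefficients have the stated form.

For uniqueness, let $u$ and $u'$ be Zoll series which agree modulo $t^j$, with corresponding pairs $(H,G)$ and $(H',G')$. Subtracting the two equations~\eqref{e:zoll}, we find
\begin{equation}\label{e:difference}
\{H,G-G'\}=-jt^{j-1}(u_j-u_j')H_0+O(t^j).
\end{equation}
Let $\Phi=\mathrm{id}+O(t)$ be the series of operators determined by $\partial_t\Phi=\Phi\circ\{G,\cdot\}$, that is, the pullback by the formal flow of $G$. It preserves brackets, and $\Phi H=H_0$ by~\eqref{e:zoll}. Applying $\Phi$ to~\eqref{e:difference}, we see that $(u_j-u_j')H_0$ is in the image of $X$. Therefore, $u_j-u_j'$ has vanishing Funk transform and is odd. Uniqueness follows by induction on $j$.
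\end{proof}

In particular, a series is a Zoll series provided that for every $n$ it agrees with some Zoll series modulo $t^n$.

\section{Zoll series of revolution}\label{s:revolution}

We identify rotationally symmetric functions on $S^2$ with functions of the height $x\in[-1,1]$. Given smooth even functions $k_1,k_2,\dots$ on $[-1,1]$, set $k:=\sum_{j\geq1}t^jk_j(p)$ and consider the equations
\begin{equation}\label{e:rev}
x=\frac{p+k}{1+pk},\qquad N(u)=\frac{1+pk}{\sqrt{1-k^2}}.
\end{equation}
The first one has a unique formal solution $p=x+O(t)$, and the second one then defines a formal series $u=u(t,x)$. Since $u=pk+O(k^2)$, we have
\begin{equation}\label{e:triangular}
u_j(x)=xk_j(x)+\bigl(\text{polynomial in $x$, $k_1(x),\dots,k_{j-1}(x)$ and their derivatives}\bigr).
\end{equation}

\begin{Lemma}\label{l:rev}
The series $u$ defined by~\eqref{e:rev} is a Zoll series.
\end{Lemma}

\begin{proof}
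By the last observation of Section~\ref{s:series}, we may assume that only finitely many $k_j$ are non-zero. For small $t$, the map $p\mapsto x$ is then a diffeomorphism of $[-1,1]$, and~\eqref{e:rev} defines a smooth path of metrics $g_t=N(u)^2g_0$. Let $\theta$ be the longitude and let $y:=\operatorname{artanh}x$ be the Mercator coordinate, so that $g_0=(1-x^2)(\dd y^2+\dd\theta^2)$. The first equation in~\eqref{e:rev} gives
\[
y=\operatorname{artanh}p+\operatorname{artanh}k,\qquad 1-x^2=\frac{(1-p^2)(1-k^2)}{(1+pk)^2}.
\]
Setting $p=\cos\tau$, we obtain
\[
g_t=(1-p^2)(\dd y^2+\dd\theta^2)=(1+h(\cos\tau))^2\dd\tau^2+\sin^2\tau\,\dd\theta^2,\qquad h(p):=\frac{(1-p^2)\,\partial_pk}{1-k^2}.
\]
The function $h$ is odd, vanishes at $\pm1$, and satisfies $|h|<1$ for small $t$. Metrics of this form are Zoll, with geodesics of length $2\pi$, see~\cite[Corollary~4.16]{Bes}.
\end{proof}

Note that the involution $p\mapsto-p$ exchanges the two parallels of $g_t$ having a given radius, whereas the antipodal map acts by $x\mapsto-x$.

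\section{The terms of top degree}\label{s:top}

Recall that $C^\infty(S^2)$ contains exactly one copy of the irreducible representation $E_l$ of $\SO(3)$ of dimension $2l+1$, given by the spherical harmonics of degree $l$, and that $\PP_m=E_0\oplus\dots\oplus E_m$.

\begin{Lemma}\label{l:cartan}
Let $M\colon\PP_{m_1}\times\dots\times\PP_{m_n}\to C^\infty(S^2)$ be multilinear and $\SO(3)$-equivariant, and set $m:=m_1+\dots+m_n$. Then there exists $\kappa\in\R$ such that
\[
M(f_1,\dots,f_n)-\kappa f_1\cdots f_n\in\PP_{m-1}\qquad\forall f_i\in\PP_{m_i}.
\]
\end{Lemma}

\begin{proof}
By the Clebsch--Gordan rule, $\PP_{m_1}\otimes\dots\otimes\PP_{m_n}$ is a sum of representations $E_l$ with $l\le m$, in which $E_m$ occurs once. So $M$ takes values in $\PP_m$, and by Schur's lemma the equivariant maps from this tensor product to $\PP_m/\PP_{m-1}\cong E_m$ form a line. Multiplication spans this line, because $x^m\notin\PP_{m-1}$.
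\end{proof}

Fix an odd integer $d\ge3$. We call a Zoll series \emph{$d$-normalized} if $u_1\in\PP_d$ and the odd part of $u_j$ belongs to $\PP_{jd-1}$ for every $j\ge2$.

\begin{Proposition}\label{p:top}
There are real numbers $\kappa_1=1,\kappa_2,\kappa_3,\dots$, depending only on $d$ and on the gauge, such that every $d$-normalized Zoll series satisfies
\begin{equation}\label{e:top}
u_j-\kappa_ju_1^j\in\PP_{jd-1}\qquad\forall j\ge1.
\end{equation}
The formal power series
\[
U(w):=\sum_{j\ge1}\kappa_jw^j,\qquad B(x):=N\bigl(U(x^d)\bigr),\qquad f(x):=\frac{xB(x)}{2-B(x)}
\]
satisfy
\begin{equation}\label{e:involutions}
U(w)-U(-w)=2w,\qquad B(-f(x))=2-B(x).
\end{equation}
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{l:cartan} to each term $M(\varphi_{i_1},\dots,\varphi_{i_n})$ of Proposition~\ref{p:funk}, regarding $\varphi_i$ as an element of $\PP_{id}$. Modulo $\PP_{jd-1}$, this term is a universal multiple of $\varphi_{i_1}\cdots\varphi_{i_n}$. The latter product belongs to $\PP_{jd-1}$ unless all the indices are equal to $1$. This proves~\eqref{e:top}.

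We compute the constants by testing~\eqref{e:top} on a series of revolution. Let $K(w)=\sum_{j\text{ odd}}c_jw^j$ be an odd real series, to be chosen below, and set
\[
k(t,p):=\frac{K(tp^d)}p=\sum_{j\text{ odd}}c_jt^jp^{jd-1}.
\]
This is even in $p$, so~\eqref{e:rev} defines a Zoll series $u$, whose coefficients are polynomials in $x$ by~\eqref{e:triangular}. Since $k(\varepsilon^dt,p/\varepsilon)=\varepsilon k(t,p)$, the rescaled series $\tilde u:=u(\varepsilon^dt,x/\varepsilon)$ is determined by
\[
x=\frac{p+\varepsilon^2k}{1+pk},\qquad N(\tilde u)=\frac{1+pk}{\sqrt{1-\varepsilon^2k^2}}.
\]
Hence its coefficients $\varepsilon^{jd}u_j(x/\varepsilon)$ are polynomials in $(x,\varepsilon)$, and $u_j$ has degree at most $jd$. Let $a_j$ be the coefficient of $x^{jd}$ in $u_j$, and set $A(w):=\sum a_jw^j$. Taking $\varepsilon=0$ and then, by homogeneity, $t=1$, we obtain the following identity between formal series in $p$:
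\begin{equation}\label{e:inner}
N\bigl(A(x^d)\bigr)=1+K(p^d),\qquad\text{where}\quad x=\frac p{1+K(p^d)}.
\end{equation}
It shows that $a_1=c_1$ and that, for odd $j$, the difference $a_j-c_j$ depends only on the $c_i$ with $i<j$. So we can choose $K$ in such a way that $a_1=1$ and $a_j=0$ for every odd $j\ge3$.

With this choice, $u_1=x^d$ and $u$ is $d$-normalized. Indeed, for even $j$ the monomial $x^{jd}$ is even and does not contribute to the odd part of $u_j$. By~\eqref{e:top} we have $A=U$, and the first identity in~\eqref{e:involutions} follows.

Now~\eqref{e:inner} says that $B(x)=1+K(p^d)$ and $p=xB(x)$. Replacing $p$ by $-p$ changes $1+K(p^d)$ into $1-K(p^d)=2-B(x)$, and changes $x$ into $-p/(2-B(x))=-f(x)$. This gives the second identity.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{s:proofA}

\begin{Proposition}\label{p:Udiv}
If the gauge is $e^u$, $1+u$, or $(1-u)^{-1}$, then the series $U$ has zero radius of convergence.
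\end{Proposition}

\begin{proof}
Since $d$ is odd, the identities~\eqref{e:involutions} imply
\[
B(f(x))=N\bigl(U(-f(x)^d)+2f(x)^d\bigr)=N\bigl(N^{-1}(2-B(x))+2f(x)^d\bigr).
\]
In other words,
\begin{equation}\label{e:invariant}
T(x,B(x))=\bigl(f(x),B(f(x))\bigr),
\end{equation}
where $T(x,b)=(x',b')$ is the map
\[
x'=\frac{xb}{2-b},\qquad
b'=\begin{cases}
(2-b)\,e^{2x'^d}&\text{if }N(u)=e^u,\\[2pt]
2-b+2x'^d&\text{if }N(u)=1+u,\\[2pt]
\dfrac{2-b}{1-2x'^d(2-b)}&\text{if }N(u)=(1-u)^{-1}.
\end{cases}
\]
Let $Z\subset\C^2$ be the zero set of $b(2-b)$ in the first two cases, and of $b(2-b)\bigl((2-b)^{d-1}-2x^db^d\bigr)$ in the third one. Then $(0,1)\notin Z$ and $T$ is holomorphic on $\C^2\setminus Z$. It is also injective there: for fixed $x'$, the value $b'$ determines $b$, and then $x=x'(2-b)/b$.

If $U$ had a positive radius of convergence, then $B$ and $f$ would be holomorphic germs satisfying~\eqref{e:invariant}. Since $B(x)=1+x^d+\cdots$, we have $f(x)=x+2x^{d+1}+\cdots$. As $d\ge2$, this contradicts Theorem~\ref{t:curve}.
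\end{proof}

We can now prove Theorem~\ref{thmA}. Let $u$ be a $d$-normalized Zoll series whose first coefficient $\varphi$ has degree $d$. Let $Y$ be the homogeneous harmonic polynomial on $\R^3$ giving the component of $\varphi$ in $E_d$. Being harmonic and non-zero, $Y$ is not divisible by the irreducible quadratic form $\zeta\cdot\zeta$. So $Y(\zeta)\neq0$ for some $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$. After rescaling $\zeta$, the curve
\[
\gamma(s):=e^{is}\zeta+e^{-is}\bar\zeta
\]
is a great circle. The function $\varphi\circ\gamma$ is a trigonometric polynomial of degree $d$, in which $e^{ids}$ has coefficient $Y(\zeta)$. Elements of $\PP_{jd-1}$ restrict to trigonometric polynomials of degree less than $jd$. Therefore, \eqref{e:top} shows that the coefficient of $e^{ijds}$ in $u_j\circ\gamma$ is $\kappa_jY(\zeta)^j$, and
\[
\|u_j\|_\infty\ge|\kappa_j|\,|Y(\zeta)|^j.
\]
By Proposition~\ref{p:Udiv}, the series $u$ diverges. This concludes the proof of Theorem~\ref{thmA}.

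\begin{Remark}\label{r:distr}
On $\PP_{jd}$, the uniform norm is bounded by any given Sobolev norm times a polynomial in $j$. Hence for $t\neq0$ the sequence $(t^ju_j)$ is unbounded in every Sobolev space, and the series does not converge as a distribution.
\end{Remark}

\begin{Remark}\label{r:gauge}
The assumption on the gauge is used only to extend the germ $T$ to an injective map outside a hypersurface. For $N(u)=\sqrt{1+2u}$, this germ extends to a two-valued correspondence, to which Theorem~\ref{t:curve} does not apply.
\end{Remark}

\section{Proof of Theorem~\ref{thmB} and genericity of divergence}\label{s:proofB}

In this section, the gauge is arbitrary. Let $\RR_m$ be the space of real rational functions which vanish at infinity and have no poles except at $\pm2$, where the order is at most $m$. We consider series $k=\sum t^jk_j$ such that
\begin{equation}\label{e:class}
k_j\text{ is even and }pk_j(p)\in\RR_{2j-1}\qquad\forall j\ge1.
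\end{equation}

\begin{Lemma}\label{l:poles}
If $k$ satisfies~\eqref{e:class}, then the series $u$ defined by~\eqref{e:rev} satisfies $u_j\in\RR_{2j-1}$ for every $j$. The formal series in $1/\xi$ given by the leading polar parts,
\[
U_\pm(\xi):=\sum_{j\ge1}\lim_{\varepsilon\to0}\varepsilon^{2j-1}u_j\bigl(\pm(2+\varepsilon\xi)\bigr),
\]
satisfy
\begin{equation}\label{e:polar}
U_-\bigl(\xi+3U_+(\xi)\bigr)=-U_+(\xi).
\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{e:triangular}, $u_j$ is rational and has no finite poles other than $\pm2$. In the coordinate $q=1/p$, the first equation in~\eqref{e:rev} reads $1/x=(q+k)/(1+qk)$, and the coefficients of $k$ and $pk$ are holomorphic and vanish at $q=0$. Solving for $q$, we deduce that the coefficients of $u$ are holomorphic and vanish at $x=\infty$.

Now replace $t$ by $\varepsilon^2t$ and set $p=\pm(2+\varepsilon\eta)$, $x=\pm(2+\varepsilon\xi)$. By~\eqref{e:class}, we have $k=\varepsilon\tilde k$, where the coefficients of $\tilde k$ are holomorphic in $(\varepsilon,\eta)$ near $\{\varepsilon=0,\ \eta\neq0\}$ and are the same for both signs. Equations~\eqref{e:rev} become
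\[
\xi=\eta\pm\frac{(1-p^2)\tilde k}{1+\varepsilon p\tilde k},\qquad
\frac u\varepsilon=\frac1\varepsilon N^{-1}\left(\frac{1+\varepsilon p\tilde k}{\sqrt{1-\varepsilon^2\tilde k^2}}\right).
\]
The coefficients of both right-hand sides are holomorphic at $\varepsilon=0$. Solving the first equation formally for $\eta$, we see that the same holds for the coefficients $\varepsilon^{2j-1}u_j(\pm(2+\varepsilon\xi))$ of $u/\varepsilon$. Therefore, $u_j\in\RR_{2j-1}$.

Let $K(\eta)$ be the formal series in $1/\eta$ obtained from $\tilde k$ by setting $\varepsilon=0$ and $t=1$. The above equations reduce to
\[
U_+\bigl(\eta-3K(\eta)\bigr)=2K(\eta),\qquad U_-\bigl(\eta+3K(\eta)\bigr)=-2K(\eta).
\]
With $\xi=\eta-3K(\eta)$, we have $\eta+3K(\eta)=\xi+3U_+(\xi)$, and~\eqref{e:polar} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By~\eqref{e:triangular} and Lemma~\ref{l:poles}, $u_j-xk_j$ is an element of $\RR_{2j-1}$ which depends only on $k_1,\dots,k_{j-1}$. Every odd element of $\RR_{2j-1}$ has the form $xk_j(x)$ with $k_j$ as in~\eqref{e:class} and smooth on $[-1,1]$. So we can choose $k_1,k_2,\dots$ successively in such a way that the odd part of $u$ is $t\varphi_*$. By Lemma~\ref{l:rev}, $u$ is then the Funk series of $\varphi_*$.

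Since $\varphi_*$ has residue $1$ at $x=2$, the identity $u(t,x)-u(t,-x)=2t\varphi_*(x)$ gives
\begin{equation}\label{e:oddpolar}
U_+(\xi)-U_-(\xi)=\frac2\xi.
\end{equation}
Write $V(z):=U_+(1/z)=\sum_{j\ge1}\lambda_jz^{2j-1}$. Then $\lambda_j$ is the coefficient of $(x-2)^{1-2j}$ in the Laurent expansion of $u_j$, and $\lambda_1=1$. By~\eqref{e:polar} and~\eqref{e:oddpolar},
\[
V(f(z))=2f(z)-V(z),\qquad\text{where}\quad f(z):=\frac z{1+3zV(z)}=z-3z^3+\cdots.
\]
Thus the graph of $V$ is invariant under the map
\[
T(z,v):=\left(\frac z{1+3zv},\ \frac{2z}{1+3zv}-v\right),
\]
which is holomorphic and injective on $\{1+3zv\neq0\}$. By Theorem~\ref{t:curve}, $V$ has zero radius of convergence.

The function $Q_j:=(x^2-4)^{2j-1}u_j$ is a polynomial of degree less than $4j$. It takes the value $4^{2j-1}\lambda_j$ at $x=2$, and is bounded by $4^{2j-1}\|u_j\|_\infty$ on $[-1,1]$. By Bernstein's lemma~\cite[Section~5.5]{Ran}, a polynomial $Q$ of degree $n$ satisfies $|Q(2)|\le(2+\sqrt3)^n\max_{[-1,1]}|Q|$. We conclude that $|\lambda_j|\le4^{4j}\|u_j\|_\infty$, and hence $u$ diverges.
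\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Denote by $u_j[\psi]$ the coefficients of the Funk series of $\psi$. By Proposition~\ref{p:funk}, $u_j[\psi]$ is a continuous homogeneous polynomial of degree $j$ in $\psi$. So the sets
\[
\mathcal C_n:=\bigl\{\psi\text{ smooth and odd}\mid\|u_j[\psi]\|_\infty\le n^j\ \ \forall j\geq1\bigr\}
\]
are closed, and their union is the set of functions with a convergent Funk series.

Fix $\psi$ and $n$, and assume that $\psi+s\varphi_*\in\mathcal C_n$ for every $s$ in a compact set $S\subset\R$ of positive measure $|S|$. A monic polynomial of degree $j$ has maximum modulus at least $(|S|/4)^j$ on $S$, see~\cite[Sections~5.3 and~5.5]{Ran}. At each point of $S^2$, the function $s\mapsto u_j[\psi+s\varphi_*]$ is a polynomial of degree at most $j$, in which $s^j$ has coefficient $u_j[\varphi_*]$. Therefore $\|u_j[\varphi_*]\|_\infty\le(4n/|S|)^j$, contradicting Theorem~\ref{thmB}.

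So $\mathcal C_n$ meets every line $\psi+\R\varphi_*$ in a set of measure zero, and in particular has empty interior. Both assertions follow.
\end{proof}

\section{Construction of convergent Zoll series}\label{s:convergent}

The aim of this section is to prove Theorem~\ref{thmD}. We orient $S^2$ and expand the elements of $\FF$ in Fourier modes with respect to the angle $\vartheta$ in the fibers. Basic functions have only the mode $0$, and antisymmetric functions have only odd modes. Let $J\colon\FF\to\FF$ be the fiberwise Hilbert transform, which multiplies the mode $n$ by $-i\operatorname{sgn}n$. On antisymmetric functions, $J^2=-\mathrm{id}$.

The next lemma is a form of the commutator formula of Pestov and Uhlmann~\cite{PU}, and rests on the splitting of the geodesic vector field due to Guillemin and Kazhdan~\cite{GK}.

\begin{Lemma}\label{l:hilbert}
Let $H$ be basic and $F$ antisymmetric. If $\{H,F\}$ is basic, then so is $\{H,JF\}$. The same holds for elements of $\FF[[t]]$ modulo any power of $t$.
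\end{Lemma}

\begin{proof}
In isothermal coordinates on the base and polar coordinates $(\rho,\vartheta)$ in the fibers, we have $H=a\rho$ for a function $a$ on the base, and
\[
\{H,\cdot\}=\cos\vartheta\,\bigl(a\partial_1-(\partial_1a)\rho\partial_\rho-(\partial_2a)\partial_\vartheta\bigr)+\sin\vartheta\,\bigl(a\partial_2-(\partial_2a)\rho\partial_\rho+(\partial_1a)\partial_\vartheta\bigr).
\]
This operator shifts modes by $\pm1$. Write $F=F_++F_-$, where $F_+$ has only positive modes and $F_-$ only negative ones. Then $\{H,F_+\}$ has only non-negative modes and $\{H,F_-\}$ only non-positive ones. If their sum is basic, then each of them is, and so is $\{H,JF\}=-i\{H,F_+\}+i\{H,F_-\}$. For series, the same argument applies to each coefficient.
\end{proof}

We identify the unit cotangent bundle of $g_0$ with $\SO(3)$, so that the rotations of $S^2$ act by left translations, while $\phi^s$ and the rotations of the fibers act by right translations. Then $\FF\cong C^\infty(\SO(3))$, and every $F\in\FF$ has a Peter--Weyl expansion
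\[
F=\sum_{l\ge0}F^{(l)},\qquad F^{(l)}(R)=\operatorname{tr}\bigl(A_l\,\pi_l(R)\bigr),
\]
where $\pi_l$ is the irreducible unitary representation of dimension $2l+1$. We denote by $\|F^{(l)}\|$ the trace norm of $A_l$. The function $F$ is real analytic if and only if these norms decay exponentially in $l$. We say that $F$ has \emph{degree at most $m$} if $F^{(l)}=0$ for $l>m$. For $F=fH_0$, this means that $f\in\PP_m$.

To an analytic $F$ we associate the function
\[
m_F(\sigma):=\sum_{l\ge0}\|F^{(l)}\|\,e^{(l+1)\sigma},
\]
which is analytic near $\sigma=0$ and has non-negative Taylor coefficients. The symbol $\ll$ denotes the coefficientwise inequality between power series.

\begin{Lemma}\label{l:majorant}
There is a constant $C$ such that for all analytic $F,G\in\FF$ we have
\[
m_{JF}\ll m_F,\qquad m_{\{F,G\}}\ll C\,m_F'\,m_G'.
\]
Moreover, $J$ does not increase the degree, and the degree of $\{F,G\}$ is at most the sum of the degrees of $F$ and $G$.
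\end{Lemma}

\begin{proof}
The operator $J$ multiplies $A_l$ by a matrix of operator norm at most $1$, and a fixed left-invariant vector field multiplies it by a matrix of operator norm $O(l)$. The product of $\operatorname{tr}(A\pi_l)$ and $\operatorname{tr}(A'\pi_{l'})$ is $\operatorname{tr}\bigl((A\otimes A')(\pi_l\otimes\pi_{l'})\bigr)$. Its components have degree at most $l+l'$, and are given by the diagonal blocks of $A\otimes A'$ in the Clebsch--Gordan decomposition. So the sum of their norms is at most the product of the trace norms of $A$ and $A'$.

The bracket is a bidifferential operator of order one in each argument and commutes with left translations. It is therefore a linear combination, with constant coefficients, of terms $(DF)(D'G)$, where each of $D$ and $D'$ is the identity or a left-invariant vector field. Hence $\{F^{(l)},G^{(l')}\}$ has degree at most $l+l'$, and the sum of the norms of its components is at most $C(l+1)(l'+1)\|F^{(l)}\|\,\|G^{(l')}\|$. Since $e^{(n+1)\sigma}\ll e^{(l+1)\sigma}e^{(l'+1)\sigma}$ for $n\le l+l'$, the lemma follows.
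\end{proof}

\begin{Lemma}\label{l:initial}
For every analytic odd function $\varphi$ there is an analytic antisymmetric $W_0\in\FF$ such that
\[
XW_0=0,\qquad XJW_0=-\varphi H_0.
\]
If $\varphi\in\PP_d$, then $W_0$ has degree at most $d$.
\end{Lemma}

\begin{proof}
Since $\varphi$ is odd, the analytic function
\[
G_0:=\frac12\int_0^\pi(\varphi H_0)\circ\phi^s\,\dd s
\]
is antisymmetric and satisfies $XG_0=-\varphi H_0$. If $\varphi\in\PP_d$, then it has degree at most $d$. We set $W_0:=-JG_0$, so that $JW_0=G_0$, and it remains to check that $XW_0=0$.

By Lemma~\ref{l:hilbert}, $XW_0=\psi H_0$ for some function $\psi$ on $S^2$, whose Funk transform necessarily vanishes. The lift of the antipodal map commutes with $X$ and changes the sign of $G_0$. It anticommutes with $J$, because the antipodal map reverses the orientation. So this lift preserves $W_0$, and $\psi$ is even. We conclude that $\psi=0$.
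\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $H=\sum t^jH_j$ and $W=\sum t^jW_j$ be the unique formal solution of the system
\begin{equation}\label{e:lax}
\partial_tH=\{H,JW\},\qquad\partial_tW=\{W,JW\},
\end{equation}
whose initial values are the round Hamiltonian $H_0$ and the function $W_0$ of Lemma~\ref{l:initial}. By induction, all the $W_j$ are antisymmetric. The Jacobi identity gives
\[
\partial_t\{H,W\}=\bigl\{\{H,W\},JW\bigr\},
\]
and since $\{H_0,W_0\}=0$, we obtain $\{H,W\}=0$.

We claim that $H$ is basic. Indeed, if $H$ is basic modulo $t^j$, then Lemma~\ref{l:hilbert} shows that $\partial_tH=\{H,JW\}$ is basic modulo $t^j$, and so $H$ is basic modulo $t^{j+1}$. Therefore, $H=H_0/N(u)$ for a unique series $u$ as in~\eqref{e:ansatz}. By~\eqref{e:lax}, $u$ is a Zoll series, and $u_1=\varphi$ because $H_1=XJW_0=-\varphi H_0$.

Set $m_j:=m_{H_j}+m_{W_j}$. By~\eqref{e:lax} and Lemma~\ref{l:majorant},
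\[
(j+1)\,m_{j+1}\ll C\sum_{i=0}^jm_i'\,m_{j-i}'.
\]
Hence $\sum_jt^jm_j(\sigma)$ is majorized by the formal solution of the Cauchy problem
\[
\partial_tM=C(\partial_\sigma M)^2,\qquad M(0,\sigma)=m_0(\sigma),
\]
which converges near the origin by the Cauchy--Kovalevskaya theorem. So there exist $r,\sigma>0$ such that
\[
\sum_{j,l\geq0}r^je^{\sigma l}\bigl(\|H_j^{(l)}\|+\|W_j^{(l)}\|\bigr)<\infty.
\]
It follows that $H$ and $JW$ converge to real analytic functions on $(-r,r)\times\SO(3)$. After decreasing $r$, the same is true of $u=N^{-1}(H_0/H)$. Equation~\eqref{e:zoll} now holds for the smooth paths $H$ and $G=JW$. As explained in Section~\ref{s:series}, this implies that $N(u)^2g_0$ is a Zoll metric for every $t\in(-r,r)$.

Finally, assume that $\varphi\in\PP_d$. By~\eqref{e:lax}, Lemma~\ref{l:majorant}, and induction, $H_j$ has degree at most $jd$ and $W_j$ has degree at most $(j+1)d$. Therefore, $u_j\in\PP_{jd}$.
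\end{proof}

\appendix

\section{Invariant curves through a parabolic fixed point}\label{s:app}

In this appendix, we prove the statement used in Sections~\ref{s:proofA} and~\ref{s:proofB}. The idea of parametrizing an invariant curve globally by means of the dynamics, and then appealing to a Liouville type theorem, is due to Ushiki~\cite{Ush}, who used it to rule out saddle connections for entire diffeomorphisms of the plane. Here the fixed point is parabolic, and the map may have essential singularities along a hypersurface.

\begin{Theorem}\label{t:curve}
Let $Z\subset\C^2$ be the zero set of an entire function, and let $T\colon\C^2\setminus Z\to\C^2$ be holomorphic and injective. Let $B$ and $f$ be holomorphic germs at $0\in\C$ such that $(0,B(0))\notin Z$ and
\[
T(x,B(x))=\bigl(f(x),B(f(x))\bigr),\qquad f(x)=x+cx^{d+1}+O(x^{d+2}),
\]
with $c\neq0$ and $d\ge1$. Then $d=1$.
\end{Theorem}

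\begin{proof}
Assume that $d\ge2$. Let $\Gamma$ be the graph of $B$ over a disk around $0$ which is so small that $\Gamma\cap Z=\varnothing$. The germ $f$ has $d$ pairwise disjoint repelling petals, each of which carries a Fatou coordinate, see~\cite[Section~10]{Mil}. Using two of them, we obtain holomorphic embeddings
\[
\Psi_1,\Psi_2\colon D_0:=\{s\in\C\mid\operatorname{Re}s<0\}\to\Gamma
\]
with disjoint images, such that $\Psi_i(s)=T(\Psi_i(s-1))$ for every $s\in D_0$.

We first extend these maps. Let $\Psi$ be one of them, and define inductively
\[
D_{n+1}:=\{s\in\C\mid s-1\in D_n,\ \Psi(s-1)\notin Z\},\qquad\Psi(s):=T(\Psi(s-1))\quad\forall s\in D_{n+1}.
\]
The sets $D_n$ are open and increasing, and the successive definitions of $\Psi$ agree. We claim that $D_n$ has countable complement in the half-plane $\{\operatorname{Re}s<n\}$. If this holds for some $n$, then $D_n$ is connected. Since $\Psi(D_0)$ does not meet $Z$, the set $\Psi^{-1}(Z)$ is discrete in $D_n$, and the claim holds for $n+1$.

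Thus $\Psi_i$ extends holomorphically to $\C\setminus\Sigma_i$, where $\Sigma_i$ is closed and countable. On this connected set, $\Psi_i(s)=T^n(\Psi_i(s-n))$ for all large $n$. The map $T$ is injective, and hence also locally biholomorphic. Therefore, the extended maps $\Psi_1$ and $\Psi_2$ are injective immersions, and their images are still disjoint.

Next, we place both images in the same Riemann surface. Consider the set of all pairs $(q,\mathcal Y)$, where $q\in\C^2$ and $\mathcal Y$ is a germ at $q$ of a one-dimensional complex submanifold. Every such submanifold injects into this set by taking its germs, and we use these injections as charts. The resulting space is Hausdorff, because two distinct germs at $q$ have representatives which meet only at $q$. Let $\mathcal S$ be the connected component containing $\Gamma$. It is a Riemann surface, and the maps $\Psi_i$ lift to holomorphic embeddings
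\[
\widetilde\Psi_i\colon\C\setminus\Sigma_i\to\mathcal S,\qquad i=1,2,
\]
whose images $\Omega_1$ and $\Omega_2$ are open and disjoint.

Let $\Delta\subset\Omega_2$ be a closed coordinate disk. Perron's method~\cite[Section~22]{For} gives us a bounded harmonic function $h$ on $\mathcal S\setminus\Delta$ with prescribed continuous and non-constant boundary values on $\partial\Delta$. Since $\mathcal S\setminus\Delta$ is connected, $h$ is not constant on its open subset $\Omega_1$. Hence $h\circ\widetilde\Psi_1$ is a non-constant bounded harmonic function on $\C\setminus\Sigma_1$. Closed countable sets are polar, and so are removable for bounded harmonic functions~\cite[Section~3.6]{Ran}. This contradicts Liouville's theorem.
\end{proof}

\begin{Remark}
The case $d=1$ does occur, as shown by the map $T(x,y)=(x/(1-x),y)$ and the curve $\{y=0\}$.
\end{Remark}

\end{document}
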